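\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Pseudo-real K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

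\begin{abstract}
We determine the Picard numbers of complex projective K3 surfaces which are isomorphic to their complex conjugates but cannot be defined over the reals: they are $2,3,\ldots,12$. We also find all possibilities for the least order of an antiholomorphic automorphism of such a surface. As a consequence, there is a quartic surface with field of moduli $\bbQ$ which has no real model of any degree.
\end{abstract}

\maketitle

\section{Introduction}

A complex projective variety defined over $\bbR$ is isomorphic to its complex conjugate. Whether the converse holds is the simplest instance of the problem of descent to the field of moduli. Earle \cite{Ea} and Shimura \cite{Sh} found that it fails for curves and for polarized abelian varieties. In this paper we treat the problem for K3 surfaces, with no polarization fixed.

A K3 surface $X$ is called \textit{self-conjugate} if it has an antiholomorphic automorphism, \textit{real} if it has one of order $2$, and \textit{pseudo-real} if it is self-conjugate but not real. A projective $X$ is self-conjugate if and only if its field of moduli is contained in $\bbR$, and is real if and only if it has a model over $\bbR$. The answer is governed by the Picard number $\rho(X)$.

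\bigskip
\noindent{\bf Main Theorem.}
\textit{A pseudo-real projective K3 surface of Picard number $\rho$ exists if and only if}
$$2\le\rho\le 12.$$
\textit{In particular, a projective K3 surface with $\rho=1$ or $\rho\ge 13$ is defined over $\bbR$ as soon as it is isomorphic to its conjugate.}

\medskip
Real K3 surfaces have been studied through involutions of the K3 lattice since the work of Nikulin \cite{Nik2}. Finite groups containing antiholomorphic maps were studied by Degtyarev, Itenberg and Kharlamov \cite{DIK}. Cattaneo and Fu \cite{CF} gave a Torelli type criterion for the existence of a real structure on a hyperk\"ahler manifold, and proved the finiteness of real structures up to equivalence.

The failures of real descent known to us in this area concern polarized objects. Examples are the pseudo-real plane quartics of Artebani and Quispe \cite{AQ}, and the real equisingular stratum of plane sextics with no real member found by Akyol and Degtyarev \cite{AD}. Without a polarization one has to rule out involutions in a group which is usually infinite. We are not aware of an earlier result in this direction. For the fields of moduli and of definition when $\rho=20$, see \cite{La} and \cite{Sch}.

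The proof of Main Theorem has a positive part (Theorem \ref{main-real}) and a negative part (Theorem \ref{main-pseudo}). Let $T_X$ be the transcendental lattice of a projective K3 surface $X$, and $\omega$ a non-zero holomorphic $2$-form. An isometry $t$ of $T_X$ with $t(\omega)\in\bbC\bar\omega$ will be called a \textit{conjugation}. It is always an involution (Lemma \ref{square}), and every antiholomorphic automorphism induces one.

\begin{theorem}\label{main-real}
A projective K3 surface $X$ is real in each of the following cases:
\begin{enumerate}
\item $\rho(X)=1$ and $X$ is self-conjugate;
\item $\rho(X)\ge 13$ and $T_X$ has a conjugation;
\item $\rho(X)=12$ and $T_X$ has a conjugation whose two eigenlattices are not of ranks $3$ and $7$.
\end{enumerate}
\end{theorem}

For instance, every self-conjugate projective Kummer surface is real. For a self-conjugate $X$ we denote by $o(X)$ the least order of an antiholomorphic automorphism of $X$, allowing $o(X)=\infty$.

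\begin{theorem}\label{main-pseudo}
For each $2\le\rho\le 12$ there is a self-conjugate projective K3 surface $X$ with $\rho(X)=\rho$ and $o(X)=\infty$.
\end{theorem}

Theorem \ref{main-real} is proved in Section 4, and Theorem \ref{main-pseudo} in Sections 5 and 6. For small $\rho$ the obstruction comes from congruences at two different primes. For large $\rho$ it comes from the signatures modulo $8$ of the eigenlattices of a real structure.

\begin{remark}
(1) For $\rho\ge 12$ the Hodge structure $T_X$ determines $X$, so one might expect the last pseudo-real surfaces to occur at $\rho=11$. Our examples with $\rho=12$ show that this is not so, and that the exception in Theorem \ref{main-real}(3) is necessary.

(2) If $f$ is antiholomorphic and $f^*h=-h$ for an ample class $h$, then $f$ has finite order. Thus the surfaces of Theorem \ref{main-pseudo} carry no polarization $h$ such that the pair $(X,h)$ is isomorphic to its conjugate.
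\end{remark}

A pseudo-real K3 surface may also have antiholomorphic automorphisms of finite order.

\begin{theorem}\label{main-order}
Let $X$ be a pseudo-real K3 surface, projective or not. Then
$$o(X)=4,\ 8\ \ \text{or}\ \ \infty.$$
The values $4$ and $\infty$ are attained by projective surfaces. The value $8$ is attained, but only by non-projective surfaces.
\end{theorem}

The examples with $o(X)=4$ belong to an explicit family of quartics (Example \ref{quartic}), and yield the following.

\begin{corollary}\label{cor}
There is a smooth quartic surface over $\bbQ(\sqrt{-1})$ whose field of moduli is $\bbQ$, and which is not isomorphic over $\bbC$ to any surface defined over $\bbR$.
\end{corollary}

We leave two points undecided.

\medskip\noindent{\bf Question.}
A projective K3 surface with $o(X)=4$ has $9\le\rho\le 12$, and our examples have $\rho=9$. Do the values $10$, $11$, $12$ occur? Which Picard numbers occur for non-projective pseudo-real K3 surfaces?

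\bigskip\noindent{\bf Notation}

\medskip
Lattices are integral and non-degenerate.
\begin{itemize}
\item $U$, $E_8$ : the even unimodular lattices of signature $(1,1)$ and $(0,8)$;
\item $I_{a,b}=\langle 1\rangle^a\oplus\langle -1\rangle^b$;
\item $L(m)$ : the lattice $L$ with its form multiplied by $m$;
\item $\pos L=a$ and $\sign L=a-b$, for $L$ of signature $(a,b)$;
\item $A_L=L^*/L$ : the discriminant group of an even lattice $L$, with its quadratic form $q_L$;
\item $\bar u$ : the automorphism of $A_L$ induced by $u\in\Or(L)$;
\item $L_\pm=\{x\in L\,|\,u(x)=\pm x\}$ : the eigenlattices of an involution $u$ of $L$, where $u=1$ is allowed;
\item $\Lambda=U^3\oplus E_8^2$ : the K3 lattice;
\item $\Aut^-(X)$ : the set of antiholomorphic automorphisms of $X$.
\end{itemize}

\section{Preliminaries}

We refer to \cite{Huy} for the Torelli theorem, the surjectivity of the period map and the description of the K\"ahler cone. The conjugate of a K3 surface $X$ has period $\bar\omega$, and its K\"ahler cone is the negative of that of $X$. The strong Torelli theorem therefore reads as follows (cf. \cite{DIK}, \cite{CF}).

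\begin{proposition}\label{torelli}
The map $f\mapsto f^*$ is a bijection from $\Aut^-(X)$ to the set of isometries of $H^2(X,\bbZ)$ which send $\omega$ into $\bbC\bar\omega$ and the K\"ahler cone to its negative. The orders of $f$ and $f^*$ are equal.
\end{proposition}

\begin{lemma}\label{square}
\begin{enumerate}
\item If $f\in\Aut^-(X)$, then $f^2$ is symplectic, i.e., it fixes $\omega$.
\item If $X$ is projective and $t$ is a conjugation of $T=T_X$, then $t^2=1$ and $\pos T_+=\pos T_-=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a real isometry sends $\omega$ to $\lambda\bar\omega$. Then it sends $\bar\omega$ to $\bar\lambda\omega$, and $|\lambda|=1$ since $(\omega,\bar\omega)>0$. So its square fixes $\omega$. This proves (1).

In (2), for every $x\in T$ the vector $t^2(x)-x\in T$ is orthogonal to $\omega$, hence is zero. The lattice $T$ has $\pos T=2$, and $t$ acts as a reflection on the positive plane spanned by the real and imaginary parts of $\omega$.
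\end{proof}

\begin{proposition}\label{criterion}
Let $X$ be a projective K3 surface.
\begin{enumerate}
\item $X$ is self-conjugate if and only if some conjugation of $T_X$ extends to an isometry of $H^2(X,\bbZ)$.
\item $X$ is real if and only if some conjugation of $T_X$ extends to an involution of $H^2(X,\bbZ)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The conditions are clearly necessary. Let $\varphi$ be an extension of a conjugation. After replacing $\varphi$ by $-\varphi$ if needed, it sends the positive cone in $H^{1,1}(X,\bbR)$ to its negative. Let $W$ be the group generated by the reflections in the $(-2)$-classes of $\NS(X)$. It is normalized by $\varphi$, fixes $\omega$, and acts simply transitively on the chambers of the positive cone. One of these chambers is the K\"ahler cone. By Proposition \ref{torelli}, $w\varphi=f^*$ for some $w\in W$ and $f\in\Aut^-(X)$.

If $\varphi^2=1$, then $(w\varphi)^2=w\cdot\varphi w\varphi^{-1}$ lies in $W$ and preserves the K\"ahler cone. Hence $f^2=1$.
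\end{proof}

\begin{proposition}\label{symp} $($Nikulin \cite{Nik1}, see also \cite{Mo} and Chapter 15 of \cite{Huy}$)$
Let $g\neq 1$ be a symplectic automorphism of finite order $n$ of a K3 surface $X$. Then $n\le 8$, and $g$ has exactly $8,6,4,4,2,3,2$ fixed points for $n=2,3,\ldots,8$ respectively. The orthogonal complement of $H^2(X,\bbZ)^g$ is a negative definite sublattice of $\NS(X)$ with no $(-2)$-vectors. For $n=2$ it is isometric to $E_8(2)$.
\end{proposition}

For a holomorphic or antiholomorphic automorphism $f$ of finite order, the Lefschetz formula reads
\begin{equation}\label{lef}
e(\Fix(f))=2+\Tr(f^*|H^2(X,\bbZ)).
\end{equation}

\begin{lemma}\label{ranks}
Let $g$ be a symplectic automorphism of order $2$ $($resp. $4)$. Then $H^2(X,\bbZ)^g$ has rank $14$ $($resp. $8)$. If $X$ is projective, then $\rho(X)\ge 9$ $($resp. $\ge 15)$.
\end{lemma}

\begin{proof}
By \eqref{lef}, symplectic automorphisms of order $2$ and $4$ have traces $6$ and $2$. The ranks are therefore $(22+6)/2$ and $(22+2+6+2)/4$. If $X$ is projective, then $\NS(X)$ contains an invariant ample class, in addition to the orthogonal complement of the invariant lattice.
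\end{proof}

We need three results on lattices.

\begin{proposition}\label{nikulin} $($Nikulin \cite{Nik2}, \S\S1.5--1.6, Corollary 1.10.2 and Theorem 1.14.4$)$
\begin{enumerate}
\item Let $T$, $N$ be even lattices. The even unimodular overlattices of $T\oplus N$ in which $T$ and $N$ are primitive correspond to the isomorphisms $\gamma:(A_T,q_T)\to(A_N,-q_N)$. An isometry $t\oplus s$ extends to the overlattice if and only if $\gamma\bar t=\bar s\gamma$.
\item Let $q$ be a non-degenerate quadratic form on a finite abelian group generated by $l$ elements. If $a,b\ge 0$, $a+b>l$ and $a-b\equiv\sign q\pmod 8$, then there is an even lattice of signature $(a,b)$ with discriminant form $q$.
\item Any two primitive embeddings into $\Lambda$ of an even lattice of signature $(2,r-2)$, $r\le 10$, differ by an isometry of $\Lambda$.
\end{enumerate}
\end{proposition}

We refer to (1) as \textit{gluing}. If $T\oplus N$ has signature $(3,19)$, the result of gluing is isometric to $\Lambda$. In (2), $\sign q\in\bbZ/8$ is defined by the Gauss sum of $q$, and $\sign q_L\equiv\sign L$ by Milgram's formula.

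The next two lemmas are standard applications of the local-global theory of quadratic forms; for the second compare \cite{MM}.

\begin{lemma}\label{shift}
Let $M$ be an even lattice with an involution $u$. Let $a_+$, $a_-$ be integers with
$$0\le a_\pm\le\pos M_\pm,\qquad a_\pm\equiv\pos M_\pm\pmod 4.$$
Then there is an even lattice $N$ with an involution $s$ such that $\pos N_\pm=a_\pm$ and
$$(N,s)\otimes\bbZ_p\cong(M,u)\otimes\bbZ_p\quad\text{for every prime }p.$$
In particular $(A_N,q_N,\bar s)\cong(A_M,q_M,\bar u)$.
\end{lemma}

\begin{proof}
A real quadratic space of signature $(a,b)$ has determinant of sign $(-1)^b$ and Hasse invariant $(-1)^{b(b-1)/2}$. Both depend only on $b$ modulo $4$. By the existence theorem for rational forms with given invariants (\cite{Se1}, Chapter IV, Proposition 7), there are rational quadratic spaces $V_\pm$ with $\pos V_\pm=a_\pm$ and $V_\pm\otimes\bbQ_p\cong M_\pm\otimes\bbQ_p$ for all $p$. Let $s=1\oplus(-1)$ on $V=V_+\oplus V_-$, and choose lattices $N'_\pm$ of full rank in $V_\pm$.

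For almost all odd $p$, the lattices $N'_\pm\otimes\bbZ_p$ and $M_\pm\otimes\bbZ_p$ are unimodular and span isometric spaces, hence are isometric. So we can choose, for all $p$, equivariant isometries $\alpha_p:M\otimes\bbQ_p\to V\otimes\bbQ_p$ such that $\alpha_p(M\otimes\bbZ_p)=(N'_+\oplus N'_-)\otimes\bbZ_p$ for almost all $p$. Take for $N$ the lattice in $V$ with $N\otimes\bbZ_p=\alpha_p(M\otimes\bbZ_p)$ for all $p$.
\end{proof}

We shall also use Lemma \ref{shift} with $u=1$, as a statement about lattices alone.

\begin{lemma}\label{approx}
Let $M$, $N$ be even lattices, with $N$ indefinite of rank $\ge 3$. Suppose that isometries $\alpha_p:M\otimes\bbZ_p\to N\otimes\bbZ_p$ are given for all $p$, and use them to identify $A_M$ with $A_N$. Then for every $u\in\Or(M)$ there is an $s\in\Or(N)$ with $\bar s=\bar u$.
\end{lemma}

\begin{proof}
Put $V=N\otimes\bbQ$ and $u_p=\alpha_pu\alpha_p^{-1}$. Since $V$ is indefinite of dimension $\ge 3$, the spinor norm maps ${\rm SO}(V)$ onto $\bbQ^*/\bbQ^{*2}$ (\cite{OM}, 101:8). So some $\sigma\in\Or(V)$ has the same determinant and spinor norm as $u$. Then $\sigma^{-1}u_p$ has determinant $1$ and trivial spinor norm for all $p$.

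Let $S$ be the finite set of primes $p$ such that $p\mid\det N$ or $\sigma$ does not preserve $N\otimes\bbZ_p$. By strong approximation for the spinorial kernel (\cite{OM}, 104:4), there is a $\tau\in{\rm SO}(V)$ which is arbitrarily close to $\sigma^{-1}u_p$ for $p\in S$ and preserves $N\otimes\bbZ_p$ for $p\notin S$. Take $s=\sigma\tau$.
\end{proof}

The following lemma turns lattices into surfaces.

\begin{lemma}\label{period}
Let $L\subset\Lambda$ be a primitive sublattice with an involution $t$. Assume that $\rank L_\pm\ge 2$ and $\pos L_\pm\ge 1$. Then there is a K3 surface $X$ with $H^2(X,\bbZ)=\Lambda$ and $\omega\in L\otimes\bbC$ such that
\begin{enumerate}
\item $t(\omega)=\bar\omega$ and $\NS(X)=L^\perp$;
\item $\pm1$ are the only isometries of $L$ having $\omega$ as an eigenvector.
\end{enumerate}
If $\pos L=2$, then $X$ is projective, $T_X=L$, and $\pm t$ are its only conjugations.
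\end{lemma}

\begin{proof}
Consider the real manifold
$$\Omega=\{x_++\sqrt{-1}\,x_-\ |\ x_\pm\in L_\pm\otimes\bbR,\ x_+^2=x_-^2>0\}.$$
No non-empty open subset of a quadric $\{x^2=c\}\subset L_\pm\otimes\bbR$, $c>0$, lies in an affine hyperplane. Varying $x_+$ and $x_-$ separately, we see that every proper linear subspace of $L\otimes\bbC$ meets $\Omega$ in a nowhere dense set. By Baire's theorem, some $\omega\in\Omega$ is orthogonal to no non-zero vector of $L$ and is not an eigenvector of any isometry $\neq\pm1$. Since $\omega^2=0$ and $(\omega,\bar\omega)>0$, it is the period of a K3 surface $X$.

If $\pos L=2$, then $L^\perp$ contains a class of positive square, so $X$ is projective. For any conjugation $t'$ the vector $\omega$ is an eigenvector of $tt'$, so $t'=\pm t$.
\end{proof}

\section{Examples of Antiholomorphic Automorphisms}

In this section we consider antiholomorphic automorphisms of finite order. After a hyperk\"ahler rotation they become holomorphic automorphisms sending $\omega$ to $-\omega$. So the next proposition can also be extracted from \cite{Ke} and \cite{BH}. We include a short proof; the count of eigenvalues excluding $16$ is that of Keum (\cite{Ke}, Section 4).

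\begin{proposition}\label{orders}
The finite orders of antiholomorphic automorphisms of K3 surfaces are $2,4,6,8,10,12,14$.
\end{proposition}

\begin{proof}
By Lemma \ref{square} and Proposition \ref{symp}, such an automorphism $f$ has order $2n$ with $n\le 8$. Suppose that $n=8$. By Lemma \ref{ranks} applied to $f^8$ and $f^4$, exactly $14-8=6$ eigenvalues of $f^*$ are primitive $8$-th roots of unity. But the characteristic polynomial of $f^*$ has integer coefficients, so this number is divisible by $4$. Hence $n\le 7$. The orders are realized in Example \ref{elliptic}.
\end{proof}

\begin{example}\label{elliptic}
Let $c$ be a real structure of an elliptic K3 surface which preserves the fibration and the zero section. Let $t_P$ be the translation by a section $P$. Then $t_Pc$ is antiholomorphic, and its square is $t_{P+c(P)}$.

The universal elliptic curve with a point of order $n$, $5\le n\le 8$, is defined over $\bbR(t)$ together with that point. For $n=7,8$ it gives a K3 surface, and we obtain the orders $14$ and $2,4,8$. For $n=5$ it gives a rational surface. A real quadratic base change branched at two smooth fibres is a K3 surface, and we obtain the order $10$.

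For $n=6$ the singular fibres are $I_1,I_2,I_3,I_6$. Adjoining a square root of the discriminant, we get a real K3 surface $(Y,c)$ with fibres $3I_2+3I_6$ and with a covering involution $\delta$ commuting with $c$. Let $P_1$ and $Q$ be the sections of order $2$ and $3$ coming from the given point. The other two sections $P_2$, $P_3$ of order $2$ are exchanged by $\delta$. So one of the real structures $c$, $\delta c$ exchanges them; call it $c'$. Then $t_Qc$ has order $6$. The square of $t_{P_2+Q}c'$ is $t_{P_1+2Q}$, so $t_{P_2+Q}c'$ has order $12$.
\end{example}

\begin{example}\label{quartic}
Let $\mathcal V$ be the $\bbQ$-vector space spanned by the pairwise products of the six quadrics
$$x^2,\quad xy,\quad y^2,\quad r_1=z^2+w^2,\quad r_2=\sqrt{-1}\,(z^2-w^2),\quad r_3=\sqrt{-1}\,zw.$$
There are two relations, $(xy)^2=x^2y^2$ and $r_1^2+r_2^2+4r_3^2=0$, and $\mathcal V\otimes\bbC$ is the $19$-dimensional space of quartic forms invariant under $\iota(x,y,z,w)=(x,y,-z,-w)$. Put
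$$f(x,y,z,w)=(\bar x,\bar y,-\bar w,\bar z).$$
Each of the six quadrics, and hence each $F\in\mathcal V\otimes\bbR$, satisfies $F\circ f=\bar F$. Thus every smooth surface $X=\{F=0\}\subset\bbP^3$ with $F\in\mathcal V\otimes\bbR$ has an antiholomorphic automorphism $f$ of order $4$, with $f^2=\iota$.
\end{example}

\begin{lemma}\label{nolift}
Let $J$ be an isometry of $E_8$ with $J^2=-1$. Then no involution $s$ of $K=\langle 2\rangle\oplus E_8$ is congruent to $1\oplus J$ modulo $2$.
\end{lemma}

\begin{proof}
Suppose that $s$ is one. Since $(1+J)^2=2J$, the lattice $(1+J)E_8$ contains $2E_8$ and has index $16$ in $E_8$. So the image $B$ of $1+s$ in $K/2K$ is a $4$-dimensional subspace of $E_8/2E_8$. Both $K_+/2K_+$ and $K_-/2K_-$ are subspaces of $K/2K$ containing $B$, and their dimensions add up to $9$. After replacing $s$ by $-s$ if needed,
$$\rank K_+=4,\qquad K_+/2K_+=B.$$
As $2K_+\subset(1+s)K$, it follows that $K_+=(1+s)K$.

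For $a=x+s(x)$ and $b\in K_+$ we have $(a,b)=2(x,b)$. Hence $K'=K_+(\frac12)$ is integral. It is even, because $(a,a)/2=(x,x)+(x,s(x))$ and $(e,Je)=0$ for all $e\in E_8$.

If $b\notin 2K_+$, then the class of $b$ is a non-zero element of $E_8/2E_8$, so $(x,b)$ is odd for some $x\in K$. Thus $\det K'$ is odd. For odd $p$, the lattice $K_+\otimes\bbZ_p$ is an orthogonal summand of the unimodular lattice $K\otimes\bbZ_p$. So $K'$ is even unimodular of rank $4$, and has signature $(2,2)$. But $\pos K=1$.
\end{proof}

\begin{proposition}\label{four}
Let $X$ be a smooth quartic as in Example \ref{quartic}. If $\rho(X)=9$, then $o(X)=4$.
\end{proposition}

\begin{proof}
Let $h$ be the hyperplane class and $N=\NS(X)$. By Lemma \ref{square} and Proposition \ref{symp}, the anti-invariant lattice of $\iota$ is $E\cong E_8(2)$. We have $f^*h=-h$, and $J=f^*|E$ satisfies $J^2=-1$.

\medskip
Claim: $N=\bbZ h\oplus E$.\\
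The lattices $\bbZ h$ and $E$ are the eigenlattices of $\iota^*$ on $N$. If the claim fails, then $e=(h+v)/2\in N$ for some $v\in E$. Since $e^2$ is even, $v^2\equiv 4\pmod 8$. A vector of $E_8$ whose square is $2$ modulo $4$ is congruent to a root modulo $2E_8$, so we may assume that $v^2=-4$. Then $e^2=0$ and $(e,h)=2$, and $e$ is effective by Riemann--Roch. But a conic, a pair of lines or a double line on $X$ has negative self-intersection. This proves the claim.

\medskip
Thus $N=K(2)$ with $K$ as in Lemma \ref{nolift}, and $A_N$ contains $\frac12N/N\cong K/2K$. Since $T_X$ has odd rank, its only Hodge isometries are $\pm1$ (\cite{Huy}, Chapter 3, Corollary 3.5). So for any $c\in\Aut^-(X)$ we have $c^*=\pm f^*$ on $T_X$, hence on $A_N$. Therefore $c^*|N\equiv 1\oplus J$ modulo $2$. By Lemma \ref{nolift}, $c^2\neq 1$.
\end{proof}

\begin{lemma}\label{nine}
There is an $F\in\mathcal V$ defining a smooth quartic of Picard number $9$.
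\end{lemma}

\begin{proof}
Let $S$ be the variety over $k=\bbQ(\sqrt{-1})$ parametrizing the smooth members of $\mathcal V\otimes\bbC$. It is a non-empty open subset of $\mathbb A^{19}$, as it contains the Fermat quartic. A smooth quartic has finitely many projective automorphisms, so each $\GL_4$-orbit meets $S$ in finitely many orbits of the centralizer $\GL_2\times\GL_2$ of $\iota$. The family thus has $19-8=11$ moduli, and its very general member has $\rho\le 9$. By Lemma \ref{ranks}, all members have $\rho\ge 9$.

We now use the specialization argument of Terasoma \cite{Te}. Consider the representation of the arithmetic fundamental group of $S$ on the second $l$-adic cohomology of the fibres. Outside a thin subset of $S(k)$, the Galois group of a point has the same image as the whole group (\cite{Se2}, \S10.6). A thin subset of $k^{19}$ meets $\bbQ^{19}$ in a thin subset (\cite{Se2}, Chapter 9). By Hilbert's irreducibility theorem, some smooth $F\in\mathcal V$ lies outside it.

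Every divisor class on $\{F=0\}$ is defined over a finite extension of $k$, hence has a finite orbit under the geometric monodromy. By the theorem of the fixed part (\cite{De}, \S4.1), it stays of type $(1,1)$ on all fibres over a finite covering of $S(\bbC)$. Hence $\rho=9$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The surface of Lemma \ref{nine} is defined over $\bbQ(\sqrt{-1})$ and is isomorphic to its conjugate. So its field of moduli is $\bbQ$. By Proposition \ref{four} it is not real.
\end{proof}

\begin{proposition}\label{eight}
There is a non-projective K3 surface $X$ with $o(X)=8$.
\end{proposition}

\begin{proof}
Let $f_0$ be an antiholomorphic automorphism of order $8$ of a K3 surface (Example \ref{elliptic}). Let $\varphi=f_0^*\in\Or(\Lambda)$, and let $L$ be the invariant lattice of $\varphi^2$. It has rank $8$, and $L^\perp$ is negative definite with no $(-2)$-vectors.

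The involution $\varphi|L$ acts as a reflection on the period plane, and as $-1$ on a suitably averaged K\"ahler class. So $\pos L_+=1$ and $\pos L_-=2$. The eigenvalues of $\varphi$ on $L^\perp$ are primitive $4$-th and $8$-th roots of unity, so their sum is $0$. Since $\Fix(f_0)\subset\Fix(f_0^2)$ has at most $4$ points, \eqref{lef} gives $|\rank L_+-\rank L_-|\le 2$. Hence $\rank L_\pm\ge 3$.

Let $X$ be given by Lemma \ref{period} applied to $(L,\varphi|L)$. Then $\NS(X)=L^\perp$, so $X$ is not projective and its K\"ahler cone is the whole positive cone. There is a $\kappa\in L_-\otimes\bbR$ with $\kappa^2>0$ and $(\kappa,\omega)=0$, and we may assume that it is a K\"ahler class. By Proposition \ref{torelli}, $\varphi=f^*$ for some $f\in\Aut^-(X)$ of order $8$.

An element of $G=\Aut(X)$ acts on $L$ as $\pm1$, and cannot send $\kappa$ to $-\kappa$. So $G$ is symplectic and acts faithfully on the definite lattice $L^\perp$. It is therefore finite, with invariant lattice $L$. Its elements $f^{\pm2}$ have $4$ fixed points, and every other non-trivial element has at most $8$. Averaging \eqref{lef} over $G$, we get
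$$10=\frac1{|G|}\sum_{g\in G}e(\Fix(g))\le\frac{24+4+4+8(|G|-3)}{|G|}=8+\frac8{|G|}.$$
Thus $G=\langle f^2\rangle$ and $\Aut^-(X)=\{f,f^3,f^5,f^7\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-order}]
An odd power of an antiholomorphic automorphism is antiholomorphic. So a finite $o(X)$ is a power of $2$, and equals $4$ or $8$ by Proposition \ref{orders}. If $X$ is projective and has an antiholomorphic automorphism of order $8$, then $\rho(X)\ge 15$ by Lemma \ref{ranks}, and $X$ is real by Theorem \ref{main-real}. The examples are given by Proposition \ref{four} with Lemma \ref{nine}, by Proposition \ref{eight}, and by Theorem \ref{main-pseudo}. The proofs of Theorems \ref{main-real} and \ref{main-pseudo} below use only Section 2.
\end{proof}

\section{The case: $\rho=1$ or $\rho\ge 13$}

In this section we prove Theorem \ref{main-real}.

\begin{proof}
(1) Let $f\in\Aut^-(X)$. Then $f^2$ acts trivially on $T_X$ by Lemma \ref{square}, and on $\NS(X)$ because the rank is $1$. So $f^2=1$.

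\medskip
(2), (3) Let $t$ be the given conjugation of $T=T_X$. Put
$$r=\rank T\le 10,\qquad r_\pm=\rank T_\pm,\qquad k=11-r=\rho(X)-11.$$
For $0\le j\le k$ consider the lattice with involution
$$M=T(-1)\oplus U^j\oplus U^{k-j},\qquad u=t\oplus 1\oplus(-1).$$
It has rank $22-r$. By Lemma \ref{square},
$$\pos M_+=r_+-1+j,\qquad \pos M_-=r_--1+k-j,$$
and the sum of these two numbers is $9$.

\medskip
Claim: one can choose $j$ so that $\pos M_+\equiv 0$ or $1\pmod 4$.\\
If $\rho(X)\ge 13$, then $k\ge 2$ and $\pos M_+$ takes three consecutive values, one of which is as required. If $\rho(X)=12$, it takes the values $r_+-1$ and $r_+$. Both fail only when $r_+\equiv 3\pmod 4$, that is, when $\{r_+,r_-\}=\{3,7\}$.

\medskip
For this $j$ the pair $(\pos M_+,\pos M_-)$ is congruent to $(0,1)$ or $(1,0)$ modulo $4$. Lemma \ref{shift} gives an even lattice $N$ of signature $(1,21-r)$ with an involution $s$ such that
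$$(A_N,q_N,\bar s)\cong(A_T,-q_T,\bar t).$$
Gluing $T$ and $N$, we obtain a primitive embedding of $T$ into $\Lambda$ for which $t$ extends to an involution. By Proposition \ref{nikulin}(3), this embedding is isomorphic to $T_X\subset H^2(X,\bbZ)$. Now apply Proposition \ref{criterion}(2).
\end{proof}

\section{The case: $2\le\rho\le 7$}

In this section we prove Theorem \ref{main-pseudo} for $\rho\le 7$.

\begin{proof}
Let $B$ be the ring of integers of $\bbQ(\sqrt5)$ with the form $(x,x)=2\,{\rm Nm}(x)$. It is an even lattice of signature $(1,1)$ and determinant $-5$. Multiplication by $(3+\sqrt5)/2$ is an isometry $\eta$ with
$$\eta^2=3\eta-1,\qquad \eta^4=7\eta^2-1.$$
Hence $\eta^4\equiv 1\pmod 3$ and $\eta^4\equiv-1\pmod 7$. Put
$$N=B(21)\oplus\langle-6\rangle^{\rho-2},\qquad s=\eta^4\oplus 1.$$

Write $(A_N,-q_N)=(A',q')\oplus(A'',q'')$, where $A''\cong(\bbZ/7)^2$ is the $7$-part. The $3$-part of $A'$ is $\frac13N/N$. Its $2$-part is $(\bbZ/2)^{\rho-2}$ and comes from the second summand of $N$. Its $5$-part is $\bbZ/5$, on which $\eta$ acts as $\pm1$. Thus $A'$ is generated by $\rho$ elements, and
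\begin{equation}\label{signs}
\bar s=1\ \text{ on }A',\qquad \bar s=-1\ \text{ on }A''.
\end{equation}

Since $7$ is inert in $\bbQ(\sqrt5)$, the form $q''$ is a multiple of the norm form of $\bbF_{49}/\bbF_7$, whose Gauss sum is $-7$. So
$$\sign q''\equiv 4,\qquad \sign q'\equiv(\rho-2)-4\pmod 8.$$
By Proposition \ref{nikulin}(2) there is an even lattice $T_-$ of signature $(1,5)$ with discriminant form $q''$. As $16-\rho>\rho$, there is also an even lattice $T_+$ of signature $(1,15-\rho)$ with discriminant form $q'$. Put
$$T=T_+\oplus T_-,\qquad t=1\oplus(-1).$$
Glue $T$ and $N$ to get $\Lambda$. By \eqref{signs}, $t\oplus s$ extends to $\Lambda$. Let $X$ be given by Lemma \ref{period} applied to $(T,t)$. It is projective with $\NS(X)=N$, and is self-conjugate by Proposition \ref{criterion}.

Suppose that $f\in\Aut^-(X)$ has finite order. For a suitable sign, $\varphi=\pm f^*$ restricts to $t$ on $T$. Then $\varphi$ acts on $A_N$ as $\bar s$. In particular $\varphi|N\equiv 1\pmod 3$. By Minkowski's lemma, an integral matrix of finite order which is congruent to $1$ modulo $3$ is the identity. So $\varphi|N=1$, contradicting $\bar s=-1$ on $A''$.
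\end{proof}

\section{The case: $8\le\rho\le 12$}

We first isolate the obstruction. A sublattice of a $\bbZ_2$-lattice will be called \textit{$m$-isotropic} if it is a direct summand as a module and all values of the bilinear form on it are divisible by $m$. The form on it is allowed to be degenerate.

\begin{lemma}\label{37}
There is a power $m\ge 4$ of $2$ with the following property. If $\varphi$ is an involution of $\Lambda$ with $\pos\Lambda_\pm\ge 1$, then $\Lambda_+\otimes\bbZ_2$ and $\Lambda_-\otimes\bbZ_2$ cannot simultaneously contain $m$-isotropic sublattices of ranks $3$ and $7$ respectively.
\end{lemma}

\begin{proof}
Since $\Lambda$ is unimodular, $\det\Lambda_\pm=\pm2^a$ with $a\le 11$. There are finitely many isometry classes of lattices of given rank and determinant. So if the lemma is false, one pair $(\Lambda_+,\Lambda_-)$ contains such sublattices for arbitrarily large $m$. The tuples of $3$ (resp. $7$) vectors spanning a direct summand of that rank form a compact set. Passing to a limit, we find totally isotropic subspaces of dimension $3$ in $\Lambda_+\otimes\bbQ_2$ and of dimension $7$ in $\Lambda_-\otimes\bbQ_2$. Hence
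$$(\rank\Lambda_+,\rank\Lambda_-)=(6,16),\ (7,15)\ \text{ or }\ (8,14).$$

We use the oddity formula (\cite{CS}, Chapter 15, \S5). For a lattice $L$ which is unimodular at all odd primes, it says that $\sign L$ is congruent modulo $8$ to the oddity of $L\otimes\bbQ_2$. The oddity is additive, vanishes on $U$, and equals $\pm1$ on $\langle\pm1\rangle$ and $\langle\pm2\rangle$. Note that $\pos\Lambda_\pm=1$ or $2$.

\medskip
Case $(6,16)$. Here $\Lambda_+\otimes\bbQ_2\cong U^3\otimes\bbQ_2$, so $\sign\Lambda_+\equiv 0\pmod 8$. But $\sign\Lambda_+=-4$ or $-2$.

\medskip
Case $(7,15)$. Here $\Lambda_+\otimes\bbQ_2\cong(U^3\oplus\langle d\rangle)\otimes\bbQ_2$, where $d=\pm1$ or $\pm2$ by comparing determinants. So $\sign\Lambda_+\equiv\pm1\pmod 8$. But $\sign\Lambda_+=-5$ or $-3$.

\medskip
Case $(8,14)$. Here $\Lambda_-\otimes\bbQ_2\cong U^7\otimes\bbQ_2$, so $\sign\Lambda_-\equiv 0\pmod 8$. But $\sign\Lambda_-=-12$ or $-10$.
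\end{proof}

\begin{example}\label{large}
Fix $m$ as in Lemma \ref{37}, and put $T_+=I_{1,2}(m)$. Define even lattices $Q$, $L$, $M$ as follows:
$$
\renewcommand\arraystretch{1.3}
\begin{array}{|c|c|c|c|}
\hline
 & Q & L & M\\ \hline
8\le\rho\le 11 & I_{\rho-6,3}(m) & Q\oplus U^{11-\rho} & T_+(-1)\oplus Q(-1)\\ \hline
\rho=12 & I_{5,2}(m) & Q & T_+(-1)\oplus Q(-1)\oplus U\\ \hline
\end{array}
$$
In both rows $L$ has signature $(5,14-\rho)$ and $M$ has signature $(5,\rho-5)$. By Lemma \ref{shift} with the trivial involution, there are even lattices $T_-$ and $N$ of signatures $(1,18-\rho)$ and $(1,\rho-1)$ such that
$$T_-\otimes\bbZ_p\cong L\otimes\bbZ_p,\qquad N\otimes\bbZ_p\cong M\otimes\bbZ_p\quad\text{for all }p.$$
Put $T=T_+\oplus T_-$ and $t=1\oplus(-1)$. Then $T$ has signature $(2,20-\rho)$, and
$$q_T\cong q_{T_+}\oplus q_Q\cong-q_M\cong-q_N.$$
Glue $T$ and $N$ along these isomorphisms to get $\Lambda$.

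Let $u\in\Or(M)$ be $1$ on $T_+(-1)$ and $-1$ on the other summands. Then $\bar u$ corresponds to $\bar t$. By Lemma \ref{approx} there is an $s\in\Or(N)$ with $\bar s=\bar u$, so $t\oplus s$ extends to $\Lambda$. Let $X$ be given by Lemma \ref{period} applied to $(T,t)$. It is projective of Picard number $\rho$, and is self-conjugate by Proposition \ref{criterion}.
\end{example}

\begin{proposition}\label{infinite}
The surface $X$ of Example \ref{large} has $o(X)=\infty$.
\end{proposition}

\begin{proof}
The lattice $T_+\otimes\bbZ_2$ is $m$-isotropic of rank $3$. In $L\otimes\bbZ_2$, the summand $Q$ together with one primitive isotropic vector from each copy of $U$ spans an $m$-isotropic sublattice. Its rank is $8$ if $\rho\le 11$ and $7$ if $\rho=12$. So $T_-\otimes\bbZ_2$ contains an $m$-isotropic sublattice of rank $7$.

Suppose that $f\in\Aut^-(X)$ has finite order. Replacing $f$ by an odd power, we may assume that its order is a power of $2$. Since $\rho<15$, Lemma \ref{ranks} shows that the order is $2$ or $4$.

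\medskip
Assume that $f$ has order $2$. For a suitable sign, $\varphi=\pm f^*$ is an involution of $\Lambda$ extending $t$. Its eigenlattices contain $T_+$ and $T_-$ as primitive sublattices. This contradicts Lemma \ref{37}.

\medskip
Assume that $f$ has order $4$. By Proposition \ref{symp}, the invariant lattice $\Lambda'$ of the symplectic involution $f^2$ has rank $14$ and determinant $\pm2^8$. It contains $T$ as a primitive sublattice, so $\Lambda'\otimes\bbZ_2$ contains an $m$-isotropic sublattice of rank $10$. In a suitable basis its Gram matrix therefore has a $10\times10$ block divisible by $4$. Each term of the determinant contains at least $6$ entries of this block. Hence $2^{12}$ divides $\det\Lambda'$, a contradiction.
\end{proof}

Together with Section 5 this proves Theorem \ref{main-pseudo}. Main Theorem follows from Theorems \ref{main-real} and \ref{main-pseudo}.

\end{document}
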